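\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{Fermi surface deformations widen and orient the FFLO instability in mixtures of dipolar and non-dipolar fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite-momentum (FFLO) pairing between a dipolar and a non-dipolar Fermi gas, in mean-field theory with an ellipsoidal Fermi surface. The critical temperature of the uniform superfluid changes only at second order in the dipolar strength, whereas the FFLO boundary moves outward at first order. At zero temperature we obtain this shift in closed form, for any scattering length and mass ratio. In an explicit range of polarizations we prove that the pair momentum is parallel to the dipoles for a dipolar majority and perpendicular to them for a dipolar minority. This range contains the thresholds of the unitary ${}^{163}$Dy-${}^{40}$K and ${}^{53}$Cr-${}^{6}$Li mixtures with a heavy majority. At weak coupling we prove the same rule at all temperatures, and we show that a larger deformation raises the critical Fermi surface mismatch from $0.754$ to at least $1.77$ in units of the gap.
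\end{abstract}

\maketitle

\emph{Introduction.} --- A population-imbalanced Fermi gas can remain superfluid by forming Cooper pairs with nonzero momentum \cite{FF,LO}. In an isotropic three-dimensional gas this FFLO instability occupies a narrow window. At weak coupling it sets in at a mismatch $h=0.754\Delta_0$, with $\Delta_0$ the gap, and the BCS state takes over at the Chandrasekhar-Clogston limit $0.707\Delta_0$ \cite{review}. A majority of heavy atoms improves the prospects \cite{Gubbels,BaarsmaStoof,Wang}, and Dy-K and Cr-Li mixtures with Feshbach resonances are now available \cite{DyK,CrLi}. In both, the heavy atom is dipolar. Dipolar interactions deform a Fermi surface \cite{Miyakawa,Chan}, as has been observed with atoms and with molecules \cite{Aikawa,Biswas}.

Baarsma and T\"orm\"a \cite{BT} computed the transition to the uniform superfluid in these mixtures at unitarity. They found that the dipolar interaction raises the critical temperature for a dipolar majority and lowers it for a dipolar minority. Their transition lines stop at the Lifshitz point, and they left the FFLO region open. In related work, finite pair momentum was combined numerically with spontaneous deformations in nuclear matter \cite{Muther}, and crystal anisotropy was shown to select the modulation direction in Ginzburg-Landau theory \cite{Denisov}. A quadrupolar spin splitting is known to induce finite-momentum pairing in two dimensions \cite{Soto,HuLiu,Analytic}. An anisotropic mass common to both components has no such effect, since it can be scaled away \cite{Devreese}.

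In this Letter we determine how the dipolar interaction changes the FFLO instability. For the dispersions of Ref.~\cite{BT}, the shifts of the uniform transition are of second order in the deformation. The FFLO boundary shifts at first order, and it favors pairing \emph{whichever} component is dipolar. We calculate this shift and the direction of the pair momentum analytically, at zero temperature for arbitrary coupling and at weak coupling for arbitrary temperature. We then turn to deformations that cannot be treated perturbatively.

\emph{Methods.} --- We set $\hbar=k_B=1$ and label the majority by $\sigma=1$ and the minority by $\sigma=2$. The masses enter through $M=m_1+m_2$, $x_\sigma=m_\sigma/M$, $\eta=x_1-x_2$ and $m_r=Mx_1x_2$. For dipoles along $z$ the dispersions are \cite{BT}
\begin{equation}
\xi_{\sigma\mathbf k}=\frac{k_\perp^2/\alpha_\sigma+\alpha_\sigma^2k_z^2}{2m_\sigma}-\mu_\sigma .
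\end{equation}
The normal-state densities do not depend on $\alpha_\sigma$. Rescaling the momenta shows that only the ratio of the two $\alpha_\sigma$ matters for pairing. We therefore take $\alpha=1$ for the non-dipolar component and $\alpha=1-\epsilon$ for the dipolar one. To first order, $k^2$ is then replaced by $k^2[1-2\epsilon P_2(\cos\theta_{\mathbf k})]$, with $P_2$ the Legendre polynomial.

At the onset of pairing $\epsilon$ has its normal-state value. For dipoles of moment $d$, mass $m_d$ and density $n_d$, the first-order Fock self-energy on the Fermi surface is $-(4\pi/3)n_dd^2P_2(\cos\theta_{\mathbf k})$ \cite{Chan}. Matching the two expressions gives, in the degenerate regime,
\begin{equation}
\epsilon=\frac{4\pi}{3(6\pi^2)^{2/3}}\,C_{\rm dd}=0.276\,C_{\rm dd},\qquad C_{\rm dd}=m_dn_d^{1/3}d^2 .
\label{eps}
\end{equation}
We neglect $p$-wave pairing, which is exponentially weak at small $C_{\rm dd}$.

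For an interspecies scattering length $a$, the normal state is unstable to pairs of momentum $\mathbf q$ when $F(\mathbf q)>-\pi/a$. Here
\begin{equation}
F(\mathbf q)=\frac{2\pi^2}{m_r}\int\!\frac{d\mathbf k}{(2\pi)^3}\left[\frac{1-f(\xi_{1\mathbf k})-f(\xi_{2,\mathbf q-\mathbf k})}{\xi_{1\mathbf k}+\xi_{2,\mathbf q-\mathbf k}}-\frac{1}{\xi_{1\mathbf k}+\xi_{2\mathbf k}+\mu_1+\mu_2}\right]
\label{F}
\end{equation}
is the scaled pair susceptibility and $f$ is the Fermi function. Let $\mathbf k$ be the momentum of the dipolar atom. The first-order change of the integrand is $P_2(\cos\theta_{\mathbf k})$ times a function of $k$ and $|\mathbf q-\mathbf k|$. Averaging over rotations of $\mathbf k$ about $\mathbf q$ gives
\begin{equation}
F(\mathbf q)=F_0(q)+\epsilon P_2(\cos\theta)F_1(q)+O(\epsilon^2),\qquad F_1(0)=0,
\label{rule}
\end{equation}
where $\theta$ is the angle between $\mathbf q$ and the dipoles. The uniform transition thus has no linear shift. An FFLO instability at $q_0\neq0$ is free to choose $\theta$, and gains $\epsilon\max\{F_1,-F_1/2\}\geq\epsilon|F_1(q_0)|/2$. This holds at any temperature and coupling. It remains to find the size and sign of $F_1$.

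\emph{Pair susceptibility.} --- At $T=0$ let $k_\sigma=(6\pi^2n_\sigma)^{1/3}$, and define
\begin{gather}
s=k_1+k_2,\qquad \delta=k_1-k_2,\qquad y=\delta/q,\qquad g=(s-\eta\delta)/2,\nonumber\\
p^2=g^2-x_1x_2(q^2-\delta^2),\qquad L=\frac12\ln\left|\frac{q+\delta}{q-\delta}\right|,\qquad J=\frac1p\ln\left|\frac{g+p}{g-p}\right| .
\end{gather}
For $p^2<0$, $J$ stands for $(2/|p|)\arctan(|p|/g)$, so that $J$ is always positive. The isotropic susceptibility and its derivative are
\begin{align}
F_0&=p^2J-s-(sy-\eta q)L,\label{F0}\\
F_0'&=(s/q)(yL-1)+\eta L-x_1x_2qJ.\label{dF0}
\end{align}
For $q<s$, where $p^2>0$, the dipolar correction is
\begin{gather}
F_1=\begin{cases}\ \ \mathcal A-x_1qF_0' & \text{(dipolar majority)},\\ -\mathcal A-x_2qF_0' & \text{(dipolar minority)},\end{cases}\label{F1}\\
\mathcal A=\frac{s^2}{4q}\left[3y+(1-3y^2)L\right]+\frac q4\left[(1+y^2)L-y\right].\label{A}
\end{gather}
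At a maximum of $F_0$ only $\mathcal A$ survives, and $\mathcal A$ does not contain the masses.

By Eq.~(\ref{rule}) it suffices to derive these formulas for $\mathbf q$ along $z$. Write $\rho=k_\perp^2$ and $z=k_z$, and set $A=k_1^2-z^2$ and $B=k_2^2-(z-q)^2$. At $\epsilon=0$ the denominator in Eq.~(\ref{F}) is $(\rho-S)/2m_r$. We need the combinations
\begin{equation}
S=x_2A+x_1B=p^2-\zeta^2,\qquad D=A-B=-2qt,
\end{equation}
where $\zeta=z-x_1q$, $t=z-z_0$ and $z_0=(q+sy)/2$. The part of Eq.~(\ref{F}) without Fermi functions vanishes for $p^2>0$, also after a small deformation. The remainder is the principal value of $\frac12\int dz\int_0^\infty d\rho\,\kappa$, where $\kappa=-[\Theta(A-\rho)+\Theta(B-\rho)]/(\rho-S)$ and $\Theta$ is the step function. The first two moments of $\kappa$ are
\begin{align}
\phi_0&=\int d\rho\,\kappa=\Theta(A)\ln\left|\frac{S}{x_1D}\right|+\Theta(B)\ln\left|\frac{S}{x_2D}\right|,\nonumber\\
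\phi_1&=\int d\rho\,\rho\kappa=S\phi_0-A\Theta(A)-B\Theta(B).
\end{align}
Each logarithm vanishes at the ends of its interval in $z$.

Denote by $\{X\}$ the principal value of $\int dz\,[\Theta(A)+\Theta(B)]X$. Then
\begin{equation}
\{1\}=2s,\quad \{t\}=-s^2y-q\delta,\quad \{1/t\}=-4L,\quad \{\zeta/S\}=2L,\quad \{1/S\}=J.
\label{table}
\end{equation}
The first two are immediate. For the third, note that $2qt$ equals $k_2^2-(k_1\mp q)^2$ at $z=\pm k_1$ and $(k_2\pm q)^2-k_1^2$ at $z=q\pm k_2$, and factorize. The fourth equals $-\{1/t\}/2$, because $|S/D|$ takes the same value at both ends of each interval. The last follows from
\[
[p\pm(k_1-x_1q)]\,[p\pm(k_2-x_2q)]=(s-q)(g\pm p)
\]
and the same identity with $q\to-q$.

Integration by parts now gives $F_0=-\frac12\int dz\,\zeta\,\partial_z\phi_0=\{\zeta^2/S\}+\frac12\{\zeta/t\}$. With $\zeta=t+c$ and $c=(sy-\eta q)/2$ this is Eq.~(\ref{F0}), and differentiation gives Eq.~(\ref{dF0}). For $p^2<0$ the part without Fermi functions is $-\pi|p|$, while $\{1/S\}=J-\pi/|p|$, so Eq.~(\ref{F0}) is unchanged.

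Deforming the majority replaces $A$ by $A+\epsilon(2z^2-\rho)$ in $\kappa$. Hence
\begin{equation}
F_1=\frac12\int dz\,(2z^2\partial_A\phi_0-\partial_A\phi_1)
=\left\{\frac{x_2z^2}{S}-\frac{z^2}{D}+\frac{S}{2D}\right\}-x_2s+k_1-x_2F_0 .
\end{equation}
We write $S=R^2-2ct-t^2$ with $4R^2=s^2+\delta^2-q^2-s^2y^2$. Equation~(\ref{table}) then yields
\begin{align*}
\{z^2/S\}&=(p^2+x_1^2q^2)J-2s+4x_1qL,\\
\{z^2/D\}&=-\left(\{t\}+4sz_0-4z_0^2L\right)/2q,\\
\{S/D\}&=\left(\{t\}+4sc+4R^2L\right)/2q .
\end{align*}
Collecting terms, we find
\begin{equation}
F_1=x_1^2x_2q^2J+\left[\frac{s^2(1-3y^2)+q^2+\delta^2}{4q}-x_1(sy+\eta q)\right]L+\frac{(3s^2-q^2)y}{4q}+x_1s,
\end{equation}
which is the first line of Eq.~(\ref{F1}). Exchanging the two labels leaves $F_0$ invariant and reverses the sign of $\mathcal A$, which gives the second line.

\emph{Direction of the pair momentum.} --- The coefficient $\mathcal A$ changes sign as a function of $q$, so we have to locate the maxima of $F_0$. Suppose that
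\begin{equation}
s/\delta\geq\tfrac52+\tfrac72\max\{0,-\eta\}.
\label{range}
\end{equation}
In terms of the polarization $P=(n_1-n_2)/(n_1+n_2)$, this includes $0<P\le0.85$ for equal masses or a heavy majority, and $0<P\le0.46$ for every mass ratio. We prove the following statement.

\emph{At $T=0$, in the range (\ref{range}), every maximum $q_0$ of $F_0$ obeys $15\delta/14<q_0<2\delta$ and $\mathcal A(q_0)>0$. For sufficiently small $\epsilon>0$, the most unstable pair momentum is exactly parallel to the dipoles for a dipolar majority, and exactly perpendicular to them for a dipolar minority. To first order, $\max F$ increases by $\epsilon\mathcal A(q_0)$ and $\epsilon\mathcal A(q_0)/2$, respectively.}

If $F_0$ has several global maxima, the one with the largest $\mathcal A$ is meant. The scattering length does not enter, since it only sets the threshold $-\pi/a$.

We choose units with $\delta=1$, so that
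\begin{equation}
F_0'/q=sy^2(yL-1)+\eta yL-x_1x_2J.
\label{slope}
\end{equation}
For $q\geq2$ we have $yL<0.28$ and $qL<1.1$. Then $qF_0'<-0.72s+1.1<0$.

Next let $0<q\leq15/14$. Set $\Gamma=(s-\eta)/\sqrt{1-\eta^2}$ and $\Pi=\sqrt{\Gamma^2+1-q^2}$. Then
\begin{equation}
x_1x_2J=\sqrt{1-\eta^2}\,H,\qquad H=\frac1\Pi\ln\frac{\Gamma+\Pi}{\sqrt{|1-q^2|}} .
\end{equation}
The identity $(s-\eta)^2-(s^2-1)(1-\eta^2)=(1-s\eta)^2$ shows that $\Gamma^2\geq s^2-1\geq21/4$. In this range $\Gamma/\Pi>0.9$ and the logarithm exceeds $1.5$, so $\partial_\Gamma H=(1-\Gamma H)/\Pi^2<0$. We may therefore bound $H$ by its value at $\Gamma^2=21/4$, where $\Pi>9/4$ and $\Gamma+\Pi<4.8$. This gives
\begin{equation}
x_1x_2J<\tfrac49\left[\ln4.8-\tfrac12\ln|1-q^2|\right].
\label{bound}
\end{equation}
We now claim that
\begin{equation}
\tfrac52y^2(yL-1)>x_1x_2J,\qquad \tfrac72y^2(yL-1)>yL .
\label{two}
\end{equation}
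For $q<1$ we have $yL=\sum_{n\geq0}q^{2n}/(2n+1)$ and $y^2(yL-1)=\sum_{n\geq0}q^{2n}/(2n+3)$. Both claims then follow term by term, using Eq.~(\ref{bound}) for the first.

For $1<q\leq15/14$ we have $y\geq14/15$ and $L\geq\frac12\ln29>1.68$. The left side of the first claim exceeds $2.03L-2.18$. Since $-\frac12\ln(q^2-1)\leq L-\ln2$, its right side is below $0.445L+0.39$, which is smaller. The second claim follows from $\frac72y^2>3$ and $yL>1.5$.

Equations (\ref{range}), (\ref{slope}) and (\ref{two}) give $F_0'>0$ for $0<q\leq15/14$, $q\neq1$. As $F_0$ is continuous at $q=1$, all its maxima lie in $15/14<q<2$.

There $y<14/15$, and the second bracket in Eq.~(\ref{A}) is positive because $L>y$. The first bracket is clearly positive for $3y^2\leq1$. For larger $y$ it is positive if $L<3y/(3y^2-1)$. The left side of this inequality increases with $y$ and the right side decreases, and at $y=14/15$ they equal $1.684$ and $1.736$. Thus $\mathcal A>0$.

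Finally, $F$ is continuous and tends to $-\infty$ at large $q$, uniformly for small $\epsilon$. Its global maxima therefore stay close to those of $F_0$. There $\delta<q<s$, so the two Fermi surfaces cross transversally. Using $\xi_1$ and $\xi_2$ as integration variables near the crossing shows that $F$ is smooth in $\mathbf q$ and $\epsilon$. By symmetry it depends on direction only through $\cos^2\theta$, and $\partial F/\partial\cos^2\theta=\frac32\epsilon F_1+O(\epsilon^2)$ has a fixed sign. The maximum lies at $\theta=0$ for $F_1>0$ and at $\theta=\pi/2$ for $F_1<0$, which completes the proof.

\emph{Phase boundaries at unitarity.} --- For $1/a=0$ the undeformed threshold solves $F_0=F_0'=0$. A dipolar majority shifts it by $ds/d\epsilon=-\mathcal A/\partial_sF_0$ at fixed $\delta$, where $\partial_sF_0=gJ/2-yL$. The polarization follows from $P=\delta(3s^2+\delta^2)/[s(s^2+3\delta^2)]$.

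We compare this threshold $P_c$ with the Chandrasekhar-Clogston polarization $P_{\rm CC}$, at which the normal gas and the fully paired BCS state have equal pressure:
\begin{equation}
\xi_B^{3/2}\,(x_2k_1^5+x_1k_2^5)=(x_2k_1^2+x_1k_2^2)^{5/2}.
\end{equation}
Here $\xi_B=0.5906$ is the mean-field Bertsch parameter \cite{Engelbrecht}. Both states are isotropic at $\epsilon=0$, so $P_{\rm CC}$ has no linear shift. The rounded roots of these elementary equations, which can be checked by substitution, are
\begin{center}
\begin{tabular}{lcccccc}
\hline
 & $s/\delta$ & $q_0/\delta$ & $\mathcal A/\delta$ & $\partial_sF_0$ & $P_{\rm CC}$ & $P_c$\\
\hline
${}^{163}$Dy-${}^{40}$K & 3.004 & 1.201 & 2.62 & 1.25 & 0.7747 & $0.7772+0.086\,C_{\rm dd}$\\
${}^{53}$Cr-${}^{6}$Li & 2.755 & 1.267 & 2.45 & 1.32 & 0.7856 & $0.8148+0.078\,C_{\rm dd}$\\
\hline
\end{tabular}
\end{center}
Both thresholds satisfy Eq.~(\ref{range}), so in both mixtures the modulation is along the dipoles.

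For $P_{\rm CC}<P<P_c$ the normal gas is preferred to the BCS state, yet it is unstable at nonzero $\mathbf q$. In Dy-K this window is narrower than $0.003$ without the dipolar interaction. The value $C_{\rm dd}=0.1$, reached with a dipolar length $m_dd^2\approx21$~nm at $n_d=10^{14}$~cm$^{-3}$, widens it to $0.011$ at first order, about four times as much.

\emph{Effect of temperature.} --- At weak coupling only momenta near the common Fermi momentum $k_F$ matter, and the ellipsoid reproduces the Fock shift exactly to leading order in $C_{\rm dd}$. Linearizing the dispersions in Eq.~(\ref{F}) and integrating along each direction $\hat{\mathbf k}$ gives the usual instability condition \cite{review} with a direction-dependent mismatch $u$,
\begin{gather}
\ln\frac{T}{T_0}+\left\langle{\rm Re}\,\psi\!\left(\frac12+\frac{iu}{2\pi T}\right)\right\rangle-\psi\!\left(\frac12\right)<0,\label{weak}\\
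u=h+bP_2(\hat k_z)-Q\,\hat{\mathbf q}\cdot\hat{\mathbf k}.\nonumber
\end{gather}
The brackets denote an angular average, $\psi$ is the digamma function, and $T_0$ is the critical temperature for $u=0$. Further, $h=k_F\delta/M$, $Q=k_Fq/M$ and $b=\pm\epsilon k_F^2/M$, with the upper sign for a dipolar majority. The ratio $b/T_0$ is arbitrary.

Let $G(u)=\partial_u{\rm Re}\,\psi(\frac12+iu/2\pi T)$ and $\nu=\hat{\mathbf q}\cdot\hat{\mathbf k}$. At $b=0$ an optimal $Q>0$ obeys $\langle\nu G(h-Q\nu)\rangle=0$. A small $b$ adds $bP_2(\cos\theta)\langle P_2(\nu)G(h-Q\nu)\rangle$ to the left side of Eq.~(\ref{weak}). We now prove that \emph{the last average is negative for all $T>0$ and $h>0$}. The direction rule and the linear gain then hold along the entire FFLO line.

We first show that the even function $G'$ changes sign only once for $u>0$. With $w=-f'$ one has the principal-value representation $G(u)=\int dE\,w(E)/(u-E)$, and therefore
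\begin{equation}
\frac{G'(u)}{w(u)}=\int_0^\infty\frac{dE}{E^2}\left[2-\frac{w(u+E)+w(u-E)}{w(u)}\right].
\end{equation}
The ratio in the bracket is $2(1+U)(1+UV)/(U+V)^2$, with $U=\cosh(u/T)$ and $V=\cosh(E/T)$. Its logarithmic derivative with respect to $U$ is
\[
\frac{V-1}{(1+U)(U+V)}+\frac{V^2-1}{(1+UV)(U+V)}>0 .
\]
So $G'/w$ is strictly decreasing. It is positive at $u=0$ and negative at large $u$, and it has a single zero $u_0$.

After an integration by parts in $\nu$, the optimality condition reads $\langle(1-\nu^2)G'\rangle=0$, and the claim reads $\langle\nu(1-\nu^2)G'\rangle>0$. We change variables to $u=h-Q\nu$ and fold negative $u$ onto positive $u$. With $W(u)=\max\{0,Q^2-(u-h)^2\}$ and $W_+(u)=W(u)+W(-u)$, the two averages are positive multiples of $\int_0^\infty du\,W_+G'$ and $\int_0^\infty du\,W_+rG'$. Here
\begin{equation}
r(u)=\frac{(h-u)W(u)+(h+u)W(-u)}{W_+(u)}=\begin{cases}h-\dfrac{2hu^2}{Q^2-h^2-u^2}, & u<Q-h,\\[2mm] h-u, & u\geq Q-h.\end{cases}
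\end{equation}
This function is continuous and strictly decreasing, so $[r(u)-r(u_0)]G'(u)>0$ for $u\neq u_0$. Integrating with the weight $W_+$ proves the claim.

The shifts at the two ends of the FFLO line are explicit. At $T=0$, Eq.~(\ref{weak}) becomes $\langle\ln(2|u|/\Delta_0)\rangle<0$, with $\Delta_0=\pi e^{-\gamma}T_0$ and $\gamma$ Euler's constant. The optimal $Q$ satisfies $yL=1$, and the average above equals $[P_2(y)L-3y/2]/Q=-1/2h$.

Near the Lifshitz point, the coefficient of $Q^2$ is proportional to $G'(h)+\frac25bP_2(\cos\theta)G''(h)$. For the optimal direction it vanishes at $h=u_0-\frac25\max_\theta[bP_2(\cos\theta)]$, where $u_0=1.91T$. Along the uniform transition line $d\ln T=-TG(h)\,d(h/T)$, and $TG(u_0)=0.450$. To first order, the zero-temperature critical mismatch and the Lifshitz temperature are thus
\begin{align}
h_c&=0.754\Delta_0+b/2, & T_L&=0.561T_0+0.18\,b &&\text{(dipolar majority)},\nonumber\\
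h_c&=0.754\Delta_0+|b|/4, & T_L&=0.561T_0+0.09\,|b| &&\text{(dipolar minority)}.
\end{align}
The zero-temperature FFLO window, of width $0.047\Delta_0$ at $b=0$, is already doubled at $b\approx0.1\Delta_0$.

\emph{Large Fermi surface deformations.} --- Two unequal spheres can touch only at a point, but an ellipsoid can touch a sphere along a circle. Such tangency is known to favor FFLO pairing in quasi-two-dimensional metals \cite{Shimahara}. Take a dipolar majority at weak coupling and $T=0$, with $\mathbf q$ along $z$. For $0\le\nu_0\le1$ choose $Q=3b\nu_0$ and $h=b(1+3\nu_0^2)/2$. The mismatch is then the perfect square $u=\frac32b(\nu-\nu_0)^2$, and
\begin{equation}
\left\langle\ln\frac{2|u|}{\Delta_0}\right\rangle=\ln\frac{3b}{\Delta_0}+(1+\nu_0)\ln(1+\nu_0)+(1-\nu_0)\ln(1-\nu_0)-2 .
\end{equation}
The normal state is therefore unstable along this line in the $(b,h)$ plane up to
\begin{equation}
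h=\frac{e^2(1+3\nu_0^2)}{6(1+\nu_0)^{1+\nu_0}(1-\nu_0)^{1-\nu_0}}\,\Delta_0 .
\end{equation}
For $\nu_0=0.7$ this gives $h=1.771\Delta_0$ at $b=1.434\Delta_0$, which is $2.35$ times the isotropic FFLO limit. It is a lower bound on the largest critical mismatch, since we have used a trial $\mathbf q$.

No uniform superfluid exists at this point. The uniform gap equation is $\langle\ln(\Delta/\Delta_0)+{\rm arccosh}\max\{1,|u|/\Delta\}\rangle=0$, where $\Delta$ is the order parameter multiplied by $2\sqrt{x_1x_2}$. The averaged expression is at least $\ln(|u|/\Delta_0)$. At $Q=0$ we have $u\geq h-b/2>1.05\Delta_0$ in every direction, so the equation has no solution.

\emph{Conclusions and Discussion.} --- We have continued the analysis of Ref.~\cite{BT} into the FFLO region. The dipolar interaction acts there one order earlier than on the uniform transition, it favors pairing for either majority, and it fixes the orientation of the modulation. At weak coupling it can more than double the critical mismatch.

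Our results concern the linear instability of the normal state. We have not determined the structure of the ordered phase, and a discontinuous transition could extend the superfluid region further. At strong coupling we have proved the sign of $F_1$ only at $T=0$ and in the range (\ref{range}). The numbers at unitarity also rest on mean-field theory and on the ellipsoidal dispersion, which differs from the full Fock dispersion away from the Fermi surface.

In an isotropic gas the unstable momenta form a sphere, and this degeneracy makes FFLO order very sensitive to thermal fluctuations \cite{Radzihovsky,Zdybel}. A dipolar majority reduces the sphere to the two points $\pm q_0\hat{\mathbf z}$, near which $F$ falls off in the transverse direction as $\frac32\epsilon\mathcal A\,q_\perp^2/q_0^2$. This stiffness is the natural input for a theory beyond mean field. In an experiment, a modulation that follows the direction of the polarizing field would be a distinctive signature of the effect.

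\end{document}
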